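\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\N{{\mathbb{N}}}

\title{A short proof that free non-commutative Lie algebras\\
have undecidable first order theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $L$ be a free Lie algebra of rank at least two over an integral domain
$R$. Kharlampovich and Myasnikov proved that the Lie ring $L$ interprets $R$
and its action without parameters, and that in characteristic zero it also
interprets the arithmetic, so that $Th(L)$ is undecidable and has the
independence property. We give a short proof. The natural numbers are defined
by Euler's equation $tf'=\nu f$, and the only fact quoted about $L$ is that it
embeds in the free associative algebra. The same method interprets the
arithmetic whenever $R$ is infinite.
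\end{abstract}

\tableofcontents

\section{Introduction}

This note gives a simpler proof of the main theorem of \cite{KM}. Let $R$ be
an integral domain and let $L$ be a free Lie $R$-algebra of any rank, finite
or infinite, greater than one. Regard $L$ as a structure in the language
$+,[\ ,\ ],0$. The theorem says that $R$ and its action on $L$ are
0-interpretable (interpretable without parameters) in $L$; and that, when $R$
has characteristic zero, $\N$ is a 0-definable subset of this copy of $R$, so
that $Th(L)$ is undecidable and has the independence property. These are
Theorems 3--6 of \cite{KM} and Theorems \ref{th:R}--\ref{th:main} below.

Lavrov \cite{Lavrov} was the first to interpret $R$ in $L$. Baudisch
\cite{Bau} interpreted the action with parameters, proved that $Th(L)$ is
unstable, and asked about undecidability and the independence property. The
decision problem was also raised by Bokut' and Kukin \cite{BK}; see \cite{KM}
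for this history. After settling these questions in characteristic zero,
Kharlampovich and Myasnikov \cite{KM2} interpreted $R[t]$ in $L$ by equations
with constants, when $R$ is a field and the rank is finite and at least three.
Their argument rests on a theorem of Remeslennikov and St\"ohr about the
equation $[x,u]+[y,v]=0$. Garreta, Miasnikov and Ovchinnikov \cite{GMO}
obtained undecidability results, in languages with constants, when $R$ and $L$
are both finitely generated.

In \cite{KM} a number $n$ is recognized by an element of $L$ that is divisible
by $\operatorname{ad}y+k$ exactly for $k=0,\dots,n$. To control this
divisibility one needs a description of all commuting pairs in $L$, formulas
for the weights of iterated products, and an inductive lemma that combines
several divisors into one. Our proof needs none of these, and it uses neither
Hall bases nor the model theory of bilinear maps.

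Instead, we write a formula which says that for all $x,y\in L$ some element
$v$ looks like $f(\operatorname{ad}y)x$, where $f\neq0$ and $tf'=\nu f$. If
$\nu=n\in\N$, then $(\operatorname{ad}y)^nx$ is a witness, whatever $x$ and
$y$ are. For the converse we may take $x,y$ to be free generators $a,b$, and we
read off $f$ from the coefficients of the words $a,ab,ab^2,\dots$ in $v$. The
other coefficients of $v$ play no role, so we never have to describe the set
of witnesses.

Several ingredients are borrowed. Letting polynomials act through
$\operatorname{ad}y$ is an idea of \cite{KM,KM2}. In Section \ref{se:R}, Lemma
\ref{le:C} is classical, the equations (\ref{eq:action}) appear in
\cite[Section 3]{KM2}, and the computation that identifies the scalars is a
two-generator form of the one in \cite[Proposition 1]{KM}. Euler's equation is
a familiar test for integers in decision problems about differential
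equations; see \cite{DL}.

The authors of \cite{KM} expected their results to extend to all infinite
integral domains. We confirm this in Section \ref{se:infinite}, which is not
needed for the main theorem. Our interpretations of the arithmetic do not
apply to finite fields.

\section{The ring of scalars}\label{se:R}

\subsection{Centralizers of free generators}

Let $X$ be a set of free generators of $L$, and fix distinct $a,b\in X$. Let
$A$ be the free associative unital $R$-algebra on $X$; the words in $X$ form
an $R$-basis of $A$. We use the standard fact that, over any commutative ring,
the Lie subalgebra of $A$ generated by $X$ under $[u,v]=uv-vu$ is the free Lie
algebra on $X$ \cite[Theorem 0.5]{Reu}. Thus $L\subseteq A$.

\begin{lemma}\label{le:C}
If $c\in X$, $u\in L$ and $[u,c]=0$, then $u\in Rc$.
\end{lemma}

\begin{proof}
Suppose that some word occurring in $u$ is not a power of $c$. Among such
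words choose $w$ with the longest prefix of the form $c^k$, $k\geq0$. The word
$cw$ occurs in $cu=uc$, so $cw=w'c$ for a word $w'$ occurring in $u$. Then
$w'$ is not a power of $c$ and begins with $c^{k+1}$, a contradiction. Hence
$u$ is a polynomial in $c$. The endomorphism of $A$ that fixes $c$ and kills
the other letters therefore fixes $u$, and it maps $L$ into $Rc$.
\end{proof}

Since $Ra\cap Rb=0$, only $0$ commutes with both $a$ and $b$ in $L$. Applying
this to $z-\alpha x$, where $x,z\in L$ and $\alpha\in R$, we get
\begin{equation}\label{eq:action}
z=\alpha x\quad\Longleftrightarrow\quad
[z,a]=[x,\alpha a]\ \wedge\ [z,b]=[x,\alpha b].
\end{equation}

\subsection{Interpretability of the scalars}

\begin{theorem}\label{th:R}
The ring $R$ and its action on $L$ are 0-interpretable in $L$, by formulas
that depend neither on $R$ nor on the rank of $L$.
\end{theorem}

\begin{proof}
For $p=(p_1,p_2,p_3,p_4)\in L^4$ put
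$$
G_p=\{(x,z)\in L\times L\mid [z,p_1]=[x,p_2]\ \wedge\ [z,p_3]=[x,p_4]\}.
$$
Let $S$ be the 0-definable set of those $p$ for which $G_p$ is the graph of a
map $\sigma_p\colon L\to L$ such that
$$
[\sigma_p x,x]=0\quad\text{and}\quad[\sigma_p x,y]=[x,\sigma_p y]
\qquad\text{for all }x,y\in L.
$$
For $\alpha\in R$, (\ref{eq:action}) shows that $p=(a,\alpha a,b,\alpha b)$
lies in $S$ and that $\sigma_p$ is multiplication by $\alpha$.

Conversely, let $p\in S$. By the first identity and Lemma \ref{le:C},
$\sigma_pa=\alpha a$ and $\sigma_pb=\beta b$ with $\alpha,\beta\in R$. The
second identity gives $\alpha[a,b]=\beta[a,b]$, so $\alpha=\beta$. Taking
$y=a$ and $y=b$ in it, we obtain $\sigma_px=\alpha x$ for all $x$ from
(\ref{eq:action}).

Thus $p\mapsto\alpha$ is a well-defined map of $S$ onto $R$. Equality, sum and
product in $R$ correspond to equality, pointwise sum and composition of the
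maps $\sigma_p$, and the action is given by $(x,z)\in G_p$. All these
relations are 0-definable.
\end{proof}

From now on formulas may contain variables that range over $R$, the ring
operations of $R$, and its action on $L$. We use Greek letters for these
variables and Latin letters for those that range over $L$.

\section{Interpretability of the arithmetic}\label{se:N}

For $y\in L$ let $D_y$ be the $R$-linear operator $u\mapsto[u,y]$ on $L$. In
formulas, $(D_y-\alpha)u$ abbreviates the term $[u,y]-\alpha u$.

Let $P\colon A\to R[t]$ be the $R$-linear map that sends the word $ab^n$ to
$t^n$ for each $n\geq0$, and all other words to $0$. Then $P(ub)=tP(u)$ and
$P(bu)=0$, so $P([u,b])=tP(u)$. Hence
\begin{equation}\label{eq:P}
P(a)=1,\qquad P\bigl(f(D_b)u\bigr)=f\cdot P(u)\qquad(f\in R[t],\ u\in L).
\end{equation}

\begin{theorem}\label{th:N}
If $R$ has characteristic zero, then the formula
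\begin{multline*}
\phi(\nu)=\forall x\,\forall y\;\exists v\;\forall\alpha\neq0\;
\exists\beta\neq0\;\exists\gamma\;\exists u\\
\bigl(\alpha\gamma=\nu\beta\ \wedge\
v=\beta x+\gamma(D_y-\alpha)x+(D_y-\alpha)^2u\bigr)
\end{multline*}
defines the subset $\N$ of $R$. In particular, $\langle\N,+,\cdot,0\rangle$ is
0-interpretable in $L$.
\end{theorem}

\begin{proof}
Let $\nu=n\in\N$ and $f=t^n$. Given $x$ and $y$, take $v=f(D_y)x$. Given
$\alpha\neq0$, take $\beta=f(\alpha)\neq0$ and $\gamma=f'(\alpha)$. Then
$\alpha\gamma=n\beta$, and expanding $f$ in powers of $t-\alpha$ gives
$$
f=\beta+\gamma(t-\alpha)+(t-\alpha)^2q\qquad\text{for some }q\in R[t].
$$
So $u=q(D_y)x$ is as required, and $\phi(n)$ holds.

Conversely, suppose that $\phi(\nu)$ holds. Take the element $v$ that it
provides for $x=a$, $y=b$, and put $f=P(v)$. For $\alpha\neq0$ and the
corresponding $\beta,\gamma,u$, we get from (\ref{eq:P})
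$$
f=\beta+\gamma(t-\alpha)+(t-\alpha)^2P(u).
$$
Hence $f(\alpha)=\beta\neq0$ and $f'(\alpha)=\gamma$. It follows that $f\neq0$
and that $tf'-\nu f$ vanishes at every $\alpha\neq0$. As $R$ is an infinite
domain, $tf'=\nu f$. Comparing the coefficients of $t^{\deg f}$ gives
$\nu=\deg f\in\N$.
\end{proof}

\section{Results}

\subsection{Characteristic zero}

Recall that $Th(L)$ has the \emph{independence property} if there is a formula
$\psi(\bar x,\bar y)$ such that for every $n$ one can find tuples $\bar b_i$
($i<n$) and $\bar a_I$ ($I\subseteq\{0,\dots,n-1\}$) in $L$ with
$L\models\psi(\bar a_I,\bar b_i)$ exactly when $i\in I$.

\begin{theorem}\label{th:main}
If $R$ has characteristic zero, then $Th(L)$ is undecidable and has the
independence property.
\end{theorem}

\begin{proof}
Theorem \ref{th:N} gives a computable, truth-preserving translation of
sentences about $\langle\N,+,\cdot,0\rangle$ into sentences about $L$, and the
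theory of $\langle\N,+,\cdot,0\rangle$ is undecidable \cite{TMR}. For the
independence property let $\psi$ be the translation of ``$y$ divides $x$'',
let $\bar b_i$ represent the $i$-th prime, and let $\bar a_I$ represent the
product of the primes with indices in $I$.
\end{proof}

This completes the proof of the main theorem of \cite{KM}.

\subsection{Infinite integral domains}\label{se:infinite}

In positive characteristic $\N$ is not a subset of $R$, but one can represent
$n$ by the map $\alpha\mapsto\alpha^n$.

\begin{theorem}\label{th:infinite}
If $R$ is an infinite integral domain of any characteristic, then $R[t]$ and
$\langle\N,+,\cdot,0\rangle$ are 0-interpretable in $L$. Hence $Th(L)$ is
undecidable and has the independence property.
\end{theorem}

\begin{proof}
Let $E(x,y,v;\alpha,\beta)$ be the formula
$\exists u\,\bigl(v=\beta x+(D_y-\alpha)u\bigr)$. Division by $t-\alpha$ and
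(\ref{eq:P}) give, respectively:
\begin{itemize}
\item[a)] $E(x,y,f(D_y)x;\alpha,f(\alpha))$ holds for all $x,y\in L$,
$f\in R[t]$ and $\alpha\in R$;
\item[b)] $E(a,b,v;\alpha,\beta)$ implies $\beta=P(v)(\alpha)$.
\end{itemize}
Therefore a map $g\colon R\to R$ is polynomial if and only if
$$
\forall x'\,\forall y'\;\exists v'\;\forall\alpha\;
E(x',y',v';\alpha,g(\alpha)).
$$
So the set of triples $(x,y,v)$ for which $E(x,y,v;\cdot,\cdot)$ is the graph
of a polynomial map is 0-definable. By a) and b), every $f\in R[t]$ arises in
this way, from the triple $(a,b,f(D_b)a)$. Since $R$ is an infinite domain, a
polynomial is determined by its values. We have thus 0-interpreted $R[t]$ with
evaluation, and so with sum, product and composition.

The monomials $t^n$ form a 0-definable set: they are the non-zero $f$ with
$f(\alpha\beta)=f(\alpha)f(\beta)$ for all $\alpha,\beta$. Indeed, for such an
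$f$ of degree $n$ we have $f(\alpha t)=f(\alpha)f(t)$, and the coefficients of
$t^n$ give $f(\alpha)=\alpha^n$. The product of $t^m$ and $t^n$ is $t^{m+n}$
and their composition is $t^{mn}$, which interprets the arithmetic. The last
assertion follows as in Theorem \ref{th:main}.
\end{proof}

\end{document}
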